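\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title[Lattice representations with few orbits]{A short proof of the bounded-orbit theorem for lattice representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Lucchini, Morris and Spiga recently settled a conjecture of Babai and Goodman by showing that each finite group is the automorphism group of a finite lattice with at most $50$ orbits, one of them regular. We give a short proof of this theorem, which also lowers $50$ to $33$. One irredundant generating set, arranged in six sequences, serves for the whole group, and the lattice is an explicit family of sets closed under intersection. Beyond textbook group theory, we use only that finite simple groups are $2$-generated.
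\end{abstract}

\maketitle

\section{Introduction}

Every finite group occurs as the full automorphism group of a finite graph, by Frucht~\cite{Frucht1938}, and of a finite lattice, by Birkhoff~\cite{Birkhoff}. Whether the number of orbits can be bounded independently of the group depends on the kind of structure. For graphs, two orbits on vertices are enough with three exceptions~\cite{Babai1974}, while the number of orbits on edges, studied by Babai, Goodman and Lov\'asz~\cite{BGL}, cannot be bounded~\cite{Goodman}. For posets, four orbits are enough, as shown by Barmak~\cite{Barmak}; see also~\cite{MS}.

For a finite group $G$, let $\lambda(G)$ be the least value of $|L/\Aut(L)|$, the number of orbits on elements, over all finite lattices $L$ with $\Aut(L)\cong G$. Call an orbit \term{regular} if its point stabilizers are trivial. Babai and Goodman~\cite[Conjecture~4.13]{BG} conjectured that $\lambda$ is bounded. Du, Lucchini, Morris and Spiga~\cite[Theorem~1.1]{DLMS} proved that $\lambda(G)\leq50$, using lattices with a regular orbit. We give a shorter proof of their theorem, with a smaller constant.

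\begin{theorem}\label{thm:main}
Each finite group $G$ is isomorphic to the automorphism group of a finite lattice that has at most $33$ orbits, at least one of which is regular.
\end{theorem}

The overall plan is that of~\cite{DLMS}: find generating sets whose quotients avoid involutions, describe the right translations of $G$ by boundedly many subgroups and Sidon sets, and turn this description into a lattice. The simplifications are the following.

\begin{enumerate}
\item For $2$-groups we keep the induction on quadratic forms from~\cite[Theorem~4.1]{DLMS}, and we apply at every step the translation used there for a hyperbolic plane. By allowing three sets instead of two, we can just sort a suitable basis by the values of the form. The case analysis of quadratic spaces in~\cite[Section~3]{DLMS} disappears.
\item A composition series replaces the theorem of Breuer and Guralnick~\cite{BrG} on generation by a Sylow $2$-subgroup and a subgroup of odd order. The classification of finite simple groups is still used, but only through $2$-generation.
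\item A single argument encodes $G$ directly. It replaces the three encodings in~\cite{DLMS}, for elementary abelian groups, $2$-groups and groups of odd order, and the step that combines them.
\item The lattice is a family of sets in which each piece of data costs three orbits. No labels have to be removed afterwards by inserting chains.
\end{enumerate}

Several other ingredients have earlier sources. Coset partitions, and the use of four subgroups and one element to encode an abelian group, come from~\cite[Sections~3 and~6]{BGL}. Fixing irredundant generators one at a time along a path is the method of~\cite{Babai1974,Barmak}. Placing a chain over each group element to record labels is familiar from poset constructions such as~\cite{Frucht1950}. All that we need from these papers and from~\cite{DLMS} is proved below.

\section{Finite \texorpdfstring{$2$}{2}-groups and quadratic forms}\label{sec:forms}

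Groups and vector spaces are finite throughout, and $d(P)$ is the minimum size of a generating set of $P$. We recall some standard facts about a $2$-group $P$; see~\cite[Chapter~5]{Rob}. Its chief factors are central of order two. Its Frattini subgroup $\Phi(P)$ is generated by the squares and contains all commutators. The quotient $V=P/\Phi(P)$ is an $\mathbb F_2$-space of dimension $d(P)$, and a subset generates $P$ exactly when its image spans $V$. We write $\bar x$ for the image of $x$ in $V$.

A function $Q$ from an $\mathbb F_2$-space to $\mathbb F_2$ is a \term{quadratic form} if its \term{polar form} $b(u,v)=Q(u+v)+Q(u)+Q(v)$ is bilinear. Then $b$ is symmetric and $b(v,v)=0$ for all $v$. The first lemma is standard, and is also the starting point of~\cite{DLMS}.

\begin{lemma}\label{lem:form}
If $P$ is a $2$-group with $\Phi(P)\neq1$, then there is a nonzero quadratic form $Q$ on $P/\Phi(P)$ such that $x^2\neq1$ whenever $Q(\bar x)=1$.
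\end{lemma}
\begin{proof}
Take a chief factor $\Phi(P)/N$ of $P$ and identify it with $\mathbb F_2$. It is central in $P/N$ and contains all squares and commutators of $P/N$. Hence $Q(\bar x)=x^2N$ is well defined, and $(xy)^2\equiv x^2y^2[y,x]\pmod N$. The polar form of $Q$ is therefore induced by the commutator map of $P/N$, which is bilinear because its values are central. Finally $Q\neq0$, since the squares generate $\Phi(P)$.
\end{proof}

The second lemma produces a basis of the kind familiar from Clifford algebras; compare~\cite[Lemma~3.1(3)]{DLMS}.

\begin{lemma}\label{lem:basis}
Let $Q$ be a quadratic form on an $\mathbb F_2$-space $V$. Then $V=K\oplus W$, where
\begin{enumerate}
\item $Q(v+k)=Q(v)$ for all $v\in V$ and $k\in K$;
\item $W$ has a basis in which any two distinct vectors $w,w'$ satisfy $b(w,w')=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $b=0$, then $Q$ is linear. Take $K=\ker Q$ and any complement $W$, which has dimension at most one. Otherwise choose $e,f$ with $b(e,f)=1$. Then $V=\langle e,f\rangle\oplus V'$, where $V'$ is the orthogonal complement of $\langle e,f\rangle$. By induction on the dimension, $V'=K\oplus W'$ as in the statement, with a basis $w_1,\ldots,w_m$ of $W'$. Orthogonality extends~(1) from $V'$ to $V$, and the basis
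\[
e,\quad f,\quad w_1+e+f,\quad\ldots,\quad w_m+e+f
\]
of $W=\langle e,f\rangle\oplus W'$ satisfies~(2).
\end{proof}

\section{Three sets for a finite \texorpdfstring{$2$}{2}-group}\label{sec:two}

Following~\cite{DLMS}, a subset $T$ of a group is \term{admissible} if $(st^{-1})^2\neq1$ for all distinct $s,t\in T$. A right translate $Ta$ has the same quotients $st^{-1}$ as $T$, so it is admissible whenever $T$ is.

\begin{theorem}\label{thm:two}
Every $2$-group $P$ is generated by four possibly empty sets $T_0,T_1,T_2,T_3$ with $\sum_j|T_j|\leq d(P)$, such that $\langle T_0\rangle$ is elementary abelian and $T_1,T_2,T_3$ are admissible.
\end{theorem}
\begin{proof}
We argue by induction on $d(P)$. If $\Phi(P)=1$, let $T_0$ be a basis of $P$ and let the other sets be empty. Otherwise take $Q$ from Lemma~\ref{lem:form} and write $P/\Phi(P)=K\oplus W$ as in Lemma~\ref{lem:basis}. Let $B\subseteq P$ consist of one lift of each vector in the basis of $W$ given there. As $Q\neq0$, Lemma~\ref{lem:basis}(1) shows that $Q(\bar z)=1$ for some $z\in\langle B\rangle$. In particular, $B\neq\emptyset$.

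Put $B_1=\{s\in B:Q(\bar s)=1\}$ and $a_1=1$. If $B_1=B$, put $B_2=B_3=\emptyset$ and $a_2=a_3=1$. If not, choose $u\in B\setminus B_1$ and put
\[
B_2=B\setminus(B_1\cup\{u\}),\quad a_2=u,\qquad B_3=\{u\},\quad a_3=zu.
\]
For distinct $s,t\in B$ with $Q(\bar s)=Q(\bar t)$ we have $Q(\bar s+\bar t)=b(\bar s,\bar t)=1$. It follows that, for $j=1,2,3$,
\begin{equation}\label{eq:sorted}
Q(\bar s+\bar t)=1\quad(s,t\in B_j,\ s\neq t),
\qquad
Q(\bar s+\bar a_j)=1\quad(s\in B_j).
\end{equation}

Let $H$ be generated by lifts of a basis of $K$, so that $d(H)\leq\dim K=d(P)-|B|$. Induction provides sets $T_0',\ldots,T_3'$ for $H$. Define
\[
T_0=T_0',\qquad T_j=B_j\cup T_j'a_j\quad(j=1,2,3).
\]
These sets have total size at most $d(P)$. The subgroup they generate contains $B$, hence each $a_j$, hence each $T_j'$. Its image is thus $K\oplus W$, and so it equals $P$.

It remains to see that $T_j$ is admissible for $j\geq1$. The set $T_j'a_j$ is admissible by induction, and $B_j$ is admissible by~\eqref{eq:sorted} and Lemma~\ref{lem:form}. If $s\in B_j$ and $t\in T_j'$, then $\bar t\in K$, so the value of $Q$ on the image of $s(ta_j)^{-1}$ is
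$Q(\bar s+\bar a_j+\bar t)=Q(\bar s+\bar a_j)=1$.
Thus neither this quotient nor its inverse has square $1$.
\end{proof}

\section{Six sequences for an arbitrary finite group}\label{sec:general}

The following consequence of the classification is the only deep result that we use.

\begin{theorem}[Steinberg~\cite{Steinberg}, Aschbacher--Guralnick~\cite{AG}]\label{thm:simple}
Every finite simple group can be generated by two elements.
\end{theorem}

The \term{partial products} of a sequence $Y=(y_1,\ldots,y_m)$ of group elements are $x_i=y_i\cdots y_2y_1$ for $1\leq i\leq m$. We put $x_0=1$, $|Y|=m$ and $\pi(Y)=\{x_1,\ldots,x_m\}$. Thus
\begin{equation}\label{eq:interval}
x_ix_k^{-1}=y_i\cdots y_{k+1}\qquad(0\leq k<i\leq m).
\end{equation}
The terms of $Y$ generate the same subgroup as $\pi(Y)$. Every subset $T=\{x_1,\ldots,x_m\}$ of size $m$ equals $\pi(Y)$ for a sequence of length $m$, namely the one with $y_i=x_ix_{i-1}^{-1}$. A list of generators of $G$ is \term{irredundant} if it no longer generates $G$ after any one term is deleted.

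\begin{theorem}\label{thm:six}
In every group $G$ there are possibly empty sequences $Y_0,\ldots,Y_5$ such that
\begin{enumerate}
\item their terms together form an irredundant list of generators of $G$;
\item $\langle Y_0\rangle$ is an elementary abelian $2$-group;
\item $\pi(Y_1),\ldots,\pi(Y_5)$ are admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a composition series $1=G_0<G_1<\cdots<G_r=G$. Call $Y=(y_1,\ldots,y_m)$ \term{steep} if there are indices $1\leq n_1<\cdots<n_m\leq r$ with $y_i\in G_{n_i}$ and $y_i^2\notin G_{n_i-1}$ for all $i$. Subsequences of a steep sequence are steep. If $Y$ is steep, then the element in~\eqref{eq:interval} has the same image as $y_i$ in $G_{n_i}/G_{n_i-1}$, so $\pi(Y)$ is admissible.

Each composition factor of order greater than two is generated by two elements of order greater than two, possibly equal. This is clear for a cyclic factor. A nonabelian factor has the form $\langle a,c\rangle$ by Theorem~\ref{thm:simple}, and any two of $a,c,ac$ generate it. At most one of these three has square $1$, because two such elements generate a solvable group; so two of them are as required.

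Lifting these pairs in the order of the series gives two steep sequences $Y_4,Y_5$. The order of $\langle Y_4,Y_5\rangle$ is divisible by the product of the orders of all these factors, so its index in $G$ is a power of two. Hence $G=\langle P,Y_4,Y_5\rangle$ for a Sylow $2$-subgroup $P$.

Now, among all triples $(P,Y_4,Y_5)$ consisting of a $2$-subgroup and two steep sequences that together generate $G$, choose one minimizing $d(P)+|Y_4|+|Y_5|$. Apply Theorem~\ref{thm:two} to $P$, and write $T_j=\pi(Y_j)$ with $|Y_j|=|T_j|$ for $0\leq j\leq3$. Then (2) and (3) hold, and $Y_0,\ldots,Y_3$ generate $P$ with at most $d(P)$ terms in all. If a term of one of the six sequences could be deleted, we could either replace $P$ by a subgroup with fewer generators or shorten $Y_4$ or $Y_5$. Both contradict minimality, so (1) holds.
\end{proof}

\section{Relational data for the right translations}\label{sec:data}

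A permutation $f$ of $G$ \term{respects} a subset $S\subseteq G$ if $f(Sg)=Sf(g)$ for all $g\in G$. The right translations $x\mapsto xh$ respect every subset. As in~\cite{DLMS}, a list of subsets \term{encodes} the right translations if no other permutation respects all of them.

A subset $S$ is \term{Sidon} if distinct ordered pairs $(s,t)$ of distinct elements of $S$ have distinct quotients $st^{-1}$. In that case
\begin{equation}\label{eq:sidon}
|Sg\cap Sh|\leq1\qquad(g\neq h).
\end{equation}
Indeed, if $sg=s'h$ and $tg=t'h$ with $s,t,s',t'\in S$ and $s\neq t$, then $st^{-1}=s't'^{-1}$, so $s=s'$ and $g=h$.

\begin{proposition}\label{prop:code}
If $G\neq1$, then its right translations are encoded by four subgroups together with six Sidon sets that avoid $1$ and are not all empty.
\end{proposition}
\begin{proof}
Take $Y_0,\ldots,Y_5$ from Theorem~\ref{thm:six}, and call their terms the generators. We work with one sequence at a time, writing $y_i$ for its terms and $x_i$ for its partial products. We shall repeatedly use the following consequence of irredundancy (compare~\cite[Lemma~5.8]{DLMS}).
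\begin{itemize}
\item[$(*)$] If a generator $y$ occurs exactly once, as $y$ or $y^{-1}$, in a word $w$ in the generators, then $w$ is not in the subgroup generated by the other generators.
\end{itemize}
Otherwise we could solve for $y$ in terms of the others.

Let $T_j=\pi(Y_j)$ for $1\leq j\leq5$. Let $T_0$ consist of the first term of $Y_0$, or be empty if $Y_0$ is empty. These six sets are not all empty, because $G\neq1$. For $\varepsilon\in\{0,1\}$ define
\begin{align*}
J_\varepsilon&=\langle\, y_i: i\equiv\varepsilon\ (\mathrm{mod}\ 2)\,\rangle,
 &&\text{using the terms of all six sequences,}\\
A_\varepsilon&=\langle\, x_i: i\geq2,\ i\equiv\varepsilon\ (\mathrm{mod}\ 2)\,\rangle,
 &&\text{using the partial products of $Y_0$ only.}
\end{align*}
The data are $J_0,J_1,A_0,A_1$ and $T_0,\ldots,T_5$.

We first check the Sidon property. By~\eqref{eq:interval} and $(*)$, the elements $x_0,x_1,\ldots$ of each sequence are distinct, so $1\notin T_j$. Suppose that $x_ix_k^{-1}=x_px_q^{-1}$ for elements of $T_j$, where $j\geq1$, $i\neq k$ and $p\neq q$. By~\eqref{eq:interval}, each side is a word using each generator in an interval of $Y_j$ once. The two intervals coincide by $(*)$, so $\{i,k\}=\{p,q\}$. If $(p,q)=(k,i)$, then $(x_ix_k^{-1})^2=1$, contrary to admissibility. Hence $T_j$ is Sidon, and $T_0$ is trivially so.

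Next, $A_\varepsilon\cap J_\varepsilon=1$. Indeed, as $\langle Y_0\rangle$ is elementary abelian, a nonidentity element of $A_\varepsilon$ is a product of distinct $x_i$ with $i\geq2$ and $i\equiv\varepsilon$. If $i$ is the largest index used, then $y_{i-1}$ occurs exactly once in the expanded product. It is not among the generators of $J_\varepsilon$, so $(*)$ applies.

Now let $f$ respect the data and fix $1$, so that $f$ stabilizes each of the ten sets. We show by induction on $i$ that $f$ fixes each partial product $x_i$ of each $Y_j$. Suppose that $f$ fixes $x_{i-1}$, and let $\varepsilon\equiv i\pmod2$. Then $f$ stabilizes the coset $J_\varepsilon x_{i-1}=J_\varepsilon x_i$.

If $j\geq1$ and $k\notin\{i-1,i\}$, then one of $y_{i-1},y_{i+1}$ occurs exactly once in the expression~\eqref{eq:interval} for $x_kx_{i-1}^{-1}$ or its inverse. By $(*)$, $x_k\notin J_\varepsilon x_{i-1}$. Therefore
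\[
f(x_i)\in T_j\cap J_\varepsilon x_{i-1}\subseteq\{x_{i-1},x_i\},
\]
and $f(x_i)=x_i$ because $f$ is injective. If $j=0$ and $i=1$, then $f$ stabilizes $T_0=\{x_1\}$. If $j=0$ and $i\geq2$, then $f$ stabilizes $A_\varepsilon\cap J_\varepsilon x_i=(A_\varepsilon\cap J_\varepsilon)x_i=\{x_i\}$. This completes the induction.

We finish as in~\cite[Proposition~3.6]{BGL}. Let $f$ be any permutation respecting the data. For each $g\in G$, the permutation $x\mapsto f(xg)f(g)^{-1}$ respects the data and fixes $1$. Hence $f(xg)=xf(g)$ for every partial product $x$ and every $g$. Every $h\in G$ is a product of such elements $x$, so $f(h)=hf(1)$.
\end{proof}

\section{A lattice of segments and lines}\label{sec:lattice}

\begin{theorem}\label{thm:lattice}
Suppose that $S_1,\ldots,S_n$ encode the right translations of $G$, and that each $S_i$ is either a nontrivial subgroup or a nonempty Sidon set avoiding $1$. Suppose also that $S_1$ is of the first kind and $S_n$ is of the second. Then there is a finite lattice $L$ with $\Aut(L)\cong G$ that has $3n+3$ orbits, including a regular one.
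\end{theorem}
\begin{proof}
The hypotheses give $G\neq1$ and $n\geq2$. Put $\Omega=G\times\{0,\ldots,n\}$, and call $G\times\{i\}$ \term{level} $i$. For $g\in G$ and $1\leq i\leq n$, define the \term{segment} $C_i(g)$ and the \term{line} $\ell_i(g)$ by
\[
C_i(g)=\{g\}\times\{0,\ldots,i\},
\qquad
\ell_i(g)=
\begin{cases}
S_ig\times\{i\}&\text{if $S_i$ is a subgroup,}\\
(S_ig\times\{i\})\cup\{(g,0)\}&\text{otherwise.}
\end{cases}
\]
Each of these sets has at least two points. We call $C_n(g)$ a \term{column}. Let $L$ consist of $\emptyset$, $\Omega$, the singletons, the segments and the lines, ordered by inclusion.

Two segments are nested or disjoint. A line meets a column in at most one point, because the Sidon sets avoid $1$. Two distinct lines also share at most one point. For different indices they can meet only in level $0$, where each has at most one point. For the same index, use~\eqref{eq:sidon} or the disjointness of distinct cosets. Thus $L$ is closed under intersection and contains $\Omega$, so it is a lattice. Its atoms are the singletons, so its automorphisms are the permutations of $\Omega$ that preserve the family $L$.

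Each right translation, applied to the first coordinate, is such a permutation. Conversely, let $\varphi\in\Aut(L)$. Apart from $\Omega$, the only members of $L$ that properly contain a member with at least two points are the segments $C_i(g)$ with $i\geq2$. The columns are the largest of these, so $\varphi(C_n(g))=C_n(f(g))$ for some permutation $f$ of $G$. The members with at least two points inside a column are its segments, one of each size. Hence $\varphi(C_i(g))=C_i(f(g))$ for all $i\geq1$. It follows that $\varphi$ permutes the lines, that
\begin{equation}\label{eq:levels}
\varphi(g,i)=(f(g),i)
\end{equation}
for $i\geq2$, and that $\varphi$ maps $\{(g,0),(g,1)\}$ onto $\{(f(g),0),(f(g),1)\}$. The point $(g,0)$ lies on the line $\ell_n(g)$, which meets level $n$. Every line through a point of level $1$ stays within level $1$, since $S_1$ is a subgroup. So $\varphi(g,0)$ is not in level $1$, and~\eqref{eq:levels} holds for all $i$.

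Among the lines meeting level $i$, the line $\ell_i(g)$ is the only one through $(g,i)$ if $S_i$ is a subgroup, and the only one through $(g,0)$ otherwise. Therefore $\varphi(\ell_i(g))=\ell_i(f(g))$, and comparing the parts in level $i$ gives $f(S_ig)=S_if(g)$. Thus $f$ is a right translation, and $\Aut(L)\cong G$.

The singletons form $n+1$ regular orbits, the segments form $n$ orbits, and the lines form $n$ orbits. With $\emptyset$ and $\Omega$, the total is $3n+3$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G=1$, take the lattice with one element. Otherwise take the ten sets of Proposition~\ref{prop:code}. Every permutation respects $\emptyset$, $\{1\}$ and $G$, so we may discard the empty sets and replace each trivial subgroup by $G$. Listing the four subgroups first, we obtain data satisfying Theorem~\ref{thm:lattice} with $n\leq10$. The resulting lattice has automorphism group isomorphic to $G$, a regular orbit, and at most $3\cdot10+3=33$ orbits.
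\end{proof}

\section*{Declaration on the use of generative AI}

This paper, including its proofs, was produced by a generative AI system. It has not been refereed or formally verified.

\end{document}
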